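\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\calclayout

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\rF}{r_{\mathrm{PES}}}
\renewcommand{\emptyset}{\varnothing}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
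\newtheorem{remark}[proposition]{Remark}

\title[Coarse 2-medians and symmetric spaces]{Coarse 2-medians, symmetric spaces, and Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every classical symmetric space of non-compact type, whatever its rank, admits a coarse $2$-median in the sense of Islam and Rago. This is optimal unless the space is a product of rank-one spaces, and it gives a negative answer to their question on the least $r$ for which $\SL_d(\Rb)/\SO(d)$ has a coarse $r$-median. We also construct coarse $r$-medians on all symmetric spaces of non-compact type and all Euclidean buildings of rank at most $r$, and on properly convex domains that need not be quasi-homogeneous. All these structures have affine parameters.
\end{abstract}

\maketitle

\section{Introduction}

Bowditch's coarse medians \cite{Bow} extend the center of a hyperbolic triangle to spaces that contain flats, such as cube complexes and mapping class groups. They do not reach irreducible higher-rank geometry: by a theorem of Haettel \cite{Hae1}, the only coarse median symmetric spaces of non-compact type are the products of rank-one spaces.

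Following work of Bader--Lazarovich \cite{BL} in dimension two, Islam and Rago \cite{IR} introduced \emph{coarse $r$-medians}. Here any $r+1$ points are filled by a weakly convex set, and the $r+2$ facets spanned by $r+2$ points must coarsely meet, in a bounded set if the points are generic. The case $r=1$ is Bowditch's. Islam and Rago show that a quasi-homogeneous properly convex domain $\Omega$ has a coarse $r$-median for $r\ge\rF(\Omega)$, the largest dimension of a properly embedded simplex \cite[Theorem 1.10]{IR}. They deduce that an irreducible symmetric space with a convex projective model has one as soon as $r$ is at least its rank \cite[Theorem 1.11]{IR}. In higher rank, this covers the spaces of $\SL_d(\Rb)$, $\SL_d(\mathbb C)$, $\SL_d(\mathbb H)$ and $E_{6(-26)}$.

Let $r_0(X)$ be the least $r$ for which $X$ has a coarse $r$-median. Question 1.15 of \cite{IR} asks whether $r_0(\SL_d(\Rb)/\SO(d))=d-1$. The same paper leaves open whether its diameter bounds are affine, and whether $\widetilde A_2$ buildings have coarse $2$-medians. We settle these three questions.

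\subsection*{Summary of the main results}
The definitions are recalled in Section \ref{sec:prelim}. We call a coarse $r$-median \emph{affine} if its control functions $\Lambda$ and $\Psi$ are affine. All symmetric spaces are of non-compact type.

\subsection{Coarse $2$-medians in arbitrary rank}
An irreducible symmetric space is \emph{classical} if it is the space of $\SL_d(\Kb)$, or of the group of a non-degenerate symmetric, alternating, Hermitian or skew-Hermitian form over $\Kb$, where $\Kb\in\{\Rb,\mathbb C,\mathbb H\}$. The remaining seventeen are \emph{exceptional}, and have rank at most $8$.

\begin{theorem}[Section \ref{sec:proofs}]\label{thm:classical}
Let $X$ be a symmetric space and $r\ge2$. If every exceptional factor of $X$ has rank less than $r$, then $X$ admits an affine coarse $r$-median.
\end{theorem}

There is no condition on the classical factors. Haettel's theorem, in the form \cite[Theorem 1.14]{IR}, says that $r_0(X)=1$ exactly when all factors have rank one. So we obtain:

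\begin{corollary}\label{cor:r0}
If each factor of $X$ is classical or of rank one, and some factor has higher rank, then $r_0(X)=2$. In particular,
\[
r_0(\SL_d(\Rb)/\SO(d))=2\qquad\text{for all }d\ge3 .
\]
Moreover, $r_0(X)\le 9$ for every symmetric space $X$.
\end{corollary}

\subsection{Arbitrary symmetric spaces and buildings}
Our second construction removes the convex projective model from \cite[Theorem 1.11]{IR}. Euclidean buildings are meant in the sense of \cite{KL}. They are complete, but need not be discrete, locally compact, or associated with a group.

\begin{theorem}[Section \ref{sec:proofs}]\label{thm:rank}
Let $r\ge\max\{n,2\}$. Every symmetric space of rank $n$ admits an affine coarse $r$-median, and every Euclidean building of dimension $n$ admits an affine $r$-median.
\end{theorem}

In the omitted case $r=n=1$ the space is Gromov hyperbolic, and \cite{Bow} applies. Thus all rank-two symmetric spaces and all two-dimensional Euclidean buildings, including those of type $\widetilde A_2$, are coarse $2$-median.

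\subsection{Properly convex domains}
For a properly convex domain $\Omega\subset\mathbb P(\Rb^d)$, let $\bar r(\Omega)$ be the maximum of $\rF(\Omega')$ over all properly convex domains $\Omega'$ that are Hausdorff limits of projective images of $\Omega$. Then $\bar r(\Omega)\le\dim\Omega$.

\begin{theorem}[Section \ref{sec:domains}]\label{thm:domains}
Let $\Omega$ be any properly convex domain, with its Hilbert metric. For every $r\ge\bar r(\Omega)$, projective convex hulls define an affine coarse $r$-median on $\Omega$. If $\Omega$ is quasi-homogeneous, then $\bar r(\Omega)=\rF(\Omega)$.
\end{theorem}

So the fillings of \cite{IR} do admit affine parameters, which is the hypothesis needed in \cite[Proposition 1.13]{IR} to pass to asymptotic cones.

\subsection{Methods and earlier work}
Theorem \ref{thm:classical} builds on Haettel's work on injective metrics \cite{Hae2}. From it we take the lattice of norms with the Goldman--Iwahori metric, the Helly property of its intervals, and the use of John ellipsoids and involutions. We add the diameter bound for generic tuples, and a slice of this lattice that models $\SL_d$ rather than $\GL_d$. The slice was suggested by the Fisher--Whyte quasi-isometric embedding of type $A_n$ in type $C_n$ \cite{FW}.

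For Theorem \ref{thm:rank} we intersect sublevel sets of Busemann functions, after adding to all of them one small generic Busemann function. As with a generic linearization in geometric invariant theory, this removes the borderline cases, and every hull becomes comparable to a ball. The topological input is a variant of Karasev's central point theorem \cite{Kar}. It is related to the geodesic extension property of top-dimensional cycles \cite{KL,BKS}.

The diameter bound in Theorem \ref{thm:domains} is a computation in the spirit of tropical convexity \cite{DS}. The existence of centroids there is the re-centering argument of \cite{IR}, combined with Benz\'ecri's theorem.

\subsection{What remains open}
Our results determine $r_0$ for all irreducible symmetric spaces except the twelve exceptional ones of rank $n\ge3$, for which we only get $2\le r_0\le n$. We do not know whether every symmetric space, or every properly convex domain, has a coarse $2$-median. Also, the definition of $r_0$ does not ask for invariance under isometries, and our structure on $\SL_d(\Rb)/\SO(d)$ depends on the choice of a vector and a covector. We do not determine the least $r$ for invariant structures on this space.

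\subsection*{Notational conventions}
For a subset $S$ of a metric space, put $S^t=\{x:d(x,S)\le t\}$. As in \cite{IR}, $\Nc_t(S)$ is the open $t$-neighborhood, $\Nc_0(S)=S$, and $\diam\emptyset=0$. Given a tuple $(a_0,\dots,a_{r+1})$ and indices $i\ne j$, we write
\[
N=r+2,\quad A=\{a_0,\dots,a_{r+1}\},\quad A_i=\{a_k:k\ne i\},\quad A_{ij}=\{a_k:k\ne i,j\}.
\]

\section{Preliminaries on coarse $r$-medians}\label{sec:prelim}

\subsection{Definitions}
We follow \cite[Section 6]{IR}. A \emph{coarse $r$-filling} on $X$ consists of maps $F_k:X^{k+1}\to\mathcal P(X)$, $0\le k\le r$, and a non-decreasing function $\Lambda$. Axioms (F0)--(F3) say that, up to an error $\Lambda(0)$, $F_0(a)$ is the point $a$, a filling contains the fillings of its faces, fillings are symmetric, and repeating a vertex does not enlarge a filling. The last axiom is:
\begin{itemize}
\item[(F4)] replacing one $a_j$ by a point of $\Nc_R(F_k(a_0,\dots,a_k))$ gives a filling contained in $\Nc_{\Lambda(R)}(F_k(a_0,\dots,a_k))$.
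\end{itemize}
An $(r+2)$-tuple is \emph{$(\delta,D)$-generic} if
$\diam\bigcap_j\Nc_\delta(F_{|I_j|-1}(a_i:i\in I_j))\le D$
whenever $I_1,\dots,I_q$ are non-empty proper sets of indices with empty intersection, not all of size $r+1$.

A \emph{coarse $r$-median} is a coarse $r$-filling together with $\delta_0\ge0$, a non-constant affine function $\lambda:[\delta_0,\infty)\to[0,\infty)$ and a non-decreasing function $\Psi(\delta,D)$, such that the set
\[
\bigcap_j\Nc_{\lambda(\delta)}\big(F_r(a_0,\dots,\widehat{a_j},\dots,a_{r+1})\big)
\]
\begin{itemize}
\item[(CM1)] is non-empty for $\delta=\delta_0$ and every tuple;
\item[(CM2)] has diameter at most $\Psi(\delta,D)$ if $\delta,D\ge\delta_0$ and the tuple is $(\delta,D)$-generic.
\end{itemize}
It is an \emph{$r$-median} if $\Lambda(0)=\delta_0=\Psi(0,0)=0$ and $\lambda$ is linear.

Coarse $r$-medians push forward under quasi-isometries \cite[Section 8]{IR}. The new parameters given there are compositions of the old ones with affine functions, so affine structures stay affine.

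\subsection{Hull operators}
A \emph{hull operator} $H$ assigns to each non-empty finite set $B\subset X$ a closed set $H(B)$, increasing in $B$, with $H(\{a\})=\{a\}$. For a tuple $(a_0,\dots,a_{r+1})$ put
\[
C(t)=\bigcap_iH(A_i)^t,\qquad C_{ij}(t)=C(t)\cap H(A_{ij})^t,\qquad C=C(0),\qquad C_{ij}=C_{ij}(0).
\]

\begin{definition}
The operator $H$ is \emph{$r$-good} if there are $K\ge1$ and $c\ge0$ such that, for all $t\ge0$, all $B,B'$ and all $(r+2)$-tuples:
\begin{itemize}
\item[(H1)] if $B'\subset H(B)^t$, then $H(B')\subset H(B)^{Kt+c}$;
\item[(H2)] $C(c)\neq\emptyset$;
\item[(H3)] $\diam C(t)\le K\max_{i\ne j}\diam C_{ij}(Kt+c)+Kt+c$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:criterion}
If $H$ is $r$-good, then $F_k(a_0,\dots,a_k)=H(\{a_0,\dots,a_k\})$ defines an affine coarse $r$-median. If $c=0$, it is an $r$-median.
\end{lemma}

\begin{proof}
Take $\Lambda(R)=2(KR+c)$, $\delta_0=8Kc$, $\lambda(\delta)=\delta/(4K)$ and $\Psi(\delta,D)=KD+\delta$. Note that $S^t\subset\Nc_{2t}(S)$ for closed $S$. Axioms (F0)--(F3) hold without error, (F4) follows from (H1), and (CM1) follows from (H2).

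Let $\delta\ge\delta_0$ and $t=\lambda(\delta)$, so that $Kt+c\le\delta/2$. The index sets of $A_{ij},A_0,\dots,A_{r+1}$ have empty intersection, and the first has size $r$. Hence $\diam C_{ij}(Kt+c)\le D$ for a $(\delta,D)$-generic tuple, and (H3) gives (CM2).
\end{proof}

\subsection{Products}

\begin{lemma}\label{lem:product}
Let $r\ge2$. For $1\le s\le q$, let $H_s$ be an $r$-good operator on $X_s$ that also satisfies \textup{(H2)} for $(r+1)$-tuples. Then $H(B)=\prod_sH_s(\mathrm{pr}_sB)$ is $r$-good on $\prod_sX_s$ with the supremum metric.
\end{lemma}

\begin{proof}
Take common constants $K,c$. Neighborhoods of products are products, so (H1) and (H2) hold, and $C(t)$ and $C_{ij}(t)$ are the products of the corresponding sets in the factors. In each factor, (H2) for the tuple with $a_j$ omitted gives a point of $\bigcap_{k\ne j}H_s(A_{jk})^c\subset C_{ij}(c)$. So $C_{ij}(Kt+c)$ is a product of non-empty sets, and its diameter is the largest of their diameters. This gives (H3).
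\end{proof}

\begin{remark}
The extra hypothesis cannot be dropped. Ordinary convex hulls are $2$-good on $\Rb^2$ and on $\Rb$: (H2) is Helly's theorem, and (H3) holds because the sets $C_{ij}(t)$ cover the convex set $C(t)$. In $\Rb^2\times\Rb$, take the points $(\pm L,0;0)$ and $(0,\pm L;L)$ with $L\gg\delta$. For the product filling, $C=\{0\}\times[0,L]$, while each $C_{ij}(\delta)$ has diameter $O(\delta)$. So (CM2) fails for this filling. For this reason we do not use \cite[Proposition 9.1]{IR} on products, or its consequence \cite[Theorem 1.12]{IR}.
\end{remark}

\section{Coarse $2$-medians on classical symmetric spaces}\label{sec:classical}

\subsection{Two models}
Let $V$ be a finite-dimensional vector space over $\Kb\in\{\Rb,\mathbb C,\mathbb H\}$. A \emph{body} is the closed unit ball of a $\Kb$-norm on $V$. We write $P\vee Q=\conv(P\cup Q)$, and $[w]=\{w\zeta:\zeta\in\Kb,\ |\zeta|\le1\}$ for $w\in V$. The set of bodies carries the metric
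\[
d(P,Q)=\min\{t\ge0: e^{-t}P\subset Q\subset e^tP\}.
\]
For bodies $L\subset U$, the \emph{interval} $[L,U]$ is the set of bodies $P$ with $L\subset P\subset U$. In two situations we define a set $Y$ of bodies and a class of \emph{admissible} intervals.

\smallskip\noindent\textbf{Model I.} Let $\omega$ be a non-degenerate symmetric, alternating, Hermitian or skew-Hermitian form. Then $P^*=\{v:|\omega(v,w)|\le1\text{ for all }w\in P\}$ defines an inclusion-reversing isometric involution. Put
\[
Y=\{P:P=P^*\},\qquad [L,U]\text{ admissible}\iff L=U^*.
\]

\noindent\textbf{Model II.} Fix non-zero $u\in V$ and $\varphi\in V^*$. Let $\alpha(P)=\max_P|\varphi|$ and $\beta(P)=\|u\|_P$. Put
\[
Y=\{P:\alpha(P)=\beta(P)\},\qquad [L,U]\text{ admissible}\iff\alpha(L)=\beta(U).
\]
Polarity $P\mapsto P^\circ\subset V^*$ identifies this model with the one for $(V^*,\varphi,u)$. It exchanges $\alpha$ and $\beta$, and sends $[L,U]$ to $[U^\circ,L^\circ]$.

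\begin{lemma}\label{lem:models}
The space $Y$ is quasi-isometric to the symmetric space of $\Aut(\omega)$ in Model I, and to that of $\SL(V)$ in Model II.
\end{lemma}

\begin{proof}
The unit balls of Hermitian inner products form the symmetric space $\Ec$ of $\GL(V)$, on which $d$ is bi-Lipschitz to the Riemannian metric. Every body is uniformly close to its John ellipsoid, which lies in $\Ec$ by uniqueness.

In Model I, the involution is a Riemannian isometry of $\Ec$. Its fixed set $Y\cap\Ec$ is the totally geodesic symmetric space of $\Aut(\omega)$. If $P\in Y$ has John ellipsoid $E$, then $E^*$ is also close to $P$. So is the Riemannian midpoint of $E$ and $E^*$, which lies in $Y\cap\Ec$.

In Model II, the function $\log(\alpha/\beta)$ is $2$-Lipschitz and increases by $2s$ under $P\mapsto e^sP$. So $Y$ meets each homothety class once. For $P,Q\in Y$ we get $|s|\le d(P,e^sQ)$, hence $d(P,Q)\le2d(P,e^sQ)$. Thus $Y$ is bi-Lipschitz to the space of homothety classes of bodies, which is quasi-isometric to $\Ec/\Rb_{>0}$.
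\end{proof}

\subsection{Admissible intervals}
Let $[L,U]$ be admissible. Call $w\in U$ \emph{free} if $|\omega(w,w)|\le1$ in Model I, and if $\varphi(w)=0$ in Model II. For free $w$, the body $L'=L\vee[w]$ is the lower end of an admissible subinterval of $[L,U]$. This is $[L',L'^*]$ in Model I, because $|\omega|\le1$ on $L'\times L'$. It is $[L',U]$ in Model II, because $\alpha(L')=\alpha(L)$.

\begin{lemma}\label{lem:admissible}
In both models the following hold.
\begin{enumerate}
\item If finitely many admissible intervals meet pairwise, then their intersection is a non-empty admissible interval.
\item Every admissible interval $[L,U]$ meets $Y$. Each free $w\in U$ belongs to some body in $Y\cap[L,U]$.
\item If $[L,U]$ is admissible and $t\ge0$, then $[e^{-t}L,e^tU]$ is admissible, and its intersection with $Y$ is the neighborhood $(Y\cap[L,U])^t$ in $Y$.
\item Each non-empty finite $B\subset Y$ lies in a smallest admissible interval $I(B)$.
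\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $L_i\subset U_j$ for all $i,j$, so the intersection is $[\bigvee L_i,\bigcap U_i]$. It is admissible because $(\bigcap U_i)^*=\bigvee U_i^*$, respectively because $\alpha(\bigvee L_i)=\max\alpha(L_i)$ and $\beta(\bigcap U_i)=\max\beta(U_i)$.

(2) In Model II we have $\alpha(L)\le\beta(L)$ and $\alpha(U)\ge\beta(U)$, so some body $(1-s)L+sU$ with $s\in[0,1]$ lies in $Y$. In Model I, the bodies $P$ with $L\subset P\subset P^*$ form a compact subset of $[L,U]$. Take one of maximal volume, and suppose that $w\in P^*$ has $\ell=\|w\|_P>1$. Then $|\omega(w,w)|\le\ell$, so $w/\sqrt\ell$ is free for $[P,P^*]$ and is not in $P$. This contradicts maximality, so $P=P^*$. For the second assertion, apply the first to the subinterval with lower end $L\vee[w]$.

(3) Admissibility is clear, and so is the inclusion of the neighborhood in $[e^{-t}L,e^tU]$. Conversely, if $P\in Y\cap[e^{-t}L,e^tU]$, then the admissible intervals $[e^{-t}P,e^tP]$ and $[L,U]$ meet. By (1) and (2) they have a common point in $Y$.

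(4) Let $L_B=\bigcap_{P\in B}P$ and $U_B=\bigvee_{P\in B}P$. In Model I, take $[L_B,U_B]$. In Model II, take
\begin{equation}\label{eq:hullII}
I(B)=\big[\,L_B\cap\{|\varphi|\le\gamma\},\ U_B\vee[u/\gamma]\,\big],\qquad\gamma=\gamma(B)=\min\{\alpha(L_B),\beta(U_B)\}.
\end{equation}
The value of $\alpha$ at the lower end and the value of $\beta$ at the upper end are both $\gamma$, so $I(B)$ is admissible. If $[L,U]\supset B$ is admissible, then $L\subset L_B$ and $U\supset U_B$, so $\alpha(L)=\beta(U)\le\gamma$. Hence $[L,U]\supset I(B)$.
\end{proof}

\begin{remark}
By (1) and (2), the proper space $Y$ is injective. Thus $\SL_d(\Rb)/\SO(d)$ is quasi-isometric to an injective space, although for $d=3$ and $d\ge5$ the group $\SL_d(\Rb)$ has no proper cobounded action on one \cite{Hae2}.
\end{remark}

\subsection{Bounds for centroids}

\begin{proposition}\label{prop:classical}
In both models, $H(B)=Y\cap I(B)$ is an $r$-good hull operator on $Y$ for every $r\ge2$. It satisfies \textup{(H2)} for every $r\ge1$.
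\end{proposition}

\begin{proof}
By Lemma \ref{lem:admissible}(3) and (4), $H$ is a hull operator and $B'\subset H(B)^t$ implies $H(B')\subset H(B)^t$. For $r\ge1$ the intervals $I(A_i)=[L_i,U_i]$ meet pairwise. So their intersection $[L,U]$ is admissible, $C=Y\cap[L,U]$ is non-empty, and $C(t)=C^t$ by Lemma \ref{lem:admissible}(3). Now let $r\ge2$ and $D=\max\diam C_{ij}$. It suffices to prove
\begin{equation}\label{eq:main}
\diam C\le7D+2\log(18N).
\end{equation}

\noindent\emph{Step 1: free vectors are short.} Since $N\ge4$, the sets $A_{ij},A_{ik},A_0,\dots,A_{r+1}$ meet pairwise. Hence $[L_{ij},U_{ij}]:=[L,U]\cap I(A_{ij})$ is admissible, it meets $Y$ in $C_{ij}$, and $C_{ij}\cap C_{ik}\neq\emptyset$. So the union of all the $C_{ij}$ has diameter at most $3D$. Put $\mu=e^{3D}$. By Lemma \ref{lem:admissible}(2),
\begin{equation}\label{eq:free}
w\in\mu O\qquad\text{for every free }w\in U_{ij}\text{ and every }O\in\bigcup_{k\ne l}C_{kl}.
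\end{equation}

\noindent\emph{Step 2: a decomposition.} The points $a_k$ are bodies. Put $a_k'=a_k\cap U$, so that $a_k'\subset U_{ij}$ whenever $k\ne i,j$. We claim that
\begin{equation}\label{eq:decomp}
U\cap\bigvee_ka_k\subset2\sum_ka'_k .
\end{equation}
Write a vector $w$ of the left side as a convex combination $\sum t_kv_k$ with $v_k\in a_k$. Then $t_kv_k\in a_k\subset U_i$ for $i\ne k$, and $t_kv_k=w-\sum_{i\ne k}t_iv_i\in2U_k$. So $t_kv_k\in2a_k'$, as claimed.

\smallskip\noindent\emph{Step 3: Model I.} Here $U\subset\bigvee a_k$, and every vector of $a_k'$ is free because $a_k=a_k^*$. Fix $O\in C_{01}$. By \eqref{eq:free} and \eqref{eq:decomp}, $U\subset2N\mu O$, and so $L=U^*\supset(2N\mu)^{-1}O$. Thus $C$ lies within $3D+\log(2N)$ of $O$, which gives \eqref{eq:main}.

\smallskip\noindent\emph{Step 4: Model II.} Choose $k$ with $\alpha(a'_k)$ maximal, and $v\in a_k'$ with $|\varphi(v)|=\alpha(a_k')$. Given any $l$ and $w\in a'_l$, there is $v'\in[v]$ with $\varphi(v')=\varphi(w)$. Then $(w-v')/2$ is a free vector of $U_{ij}$, for a pair $\{i,j\}$ disjoint from $\{k,l\}$. Hence $a'_l\subset a'_k+2\mu O$ for all $l$ and all $O$ as in \eqref{eq:free}.

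Now let $i,j\neq k$ be any pair, and take $O\in C_{ij}$. Both $a_k'$ and $O$ lie in $U_{ij}$, so $a_l'\subset3\mu U_{ij}$ for all $l$. With $\nu=6N\mu$, \eqref{eq:decomp} gives the first of the inclusions
\begin{equation}\label{eq:both}
U\cap\bigvee_la_l\subset\nu U_{ij},\qquad L^\circ\cap\bigvee_la_l^\circ\subset\nu L_{ij}^\circ .
\end{equation}
By polarity there is an index $k'$ such that the second holds whenever $i,j\ne k'$. As $N\ge4$, we can fix a pair $i,j$ for which both hold.

It remains to account for the segment added in \eqref{eq:hullII}. Let $\gamma=\alpha(L)=\beta(U)$. Then $u/\gamma\in U$, $\varphi/\gamma\in L^\circ$, and $\gamma=\gamma(A_s)$ for some $s$. By the definition of $\gamma(A_s)$, either $u/\gamma\in\bigvee a_l$ or $\varphi/\gamma\in\bigvee a_l^\circ$. In either case \eqref{eq:both} shows that the common value of $\beta(U_{ij})$ and $\alpha(L_{ij})$ is at most $\nu\gamma$. Therefore
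\[
u/\gamma\in\nu U_{ij}\qquad\text{and}\qquad\varphi/\gamma\in\nu L_{ij}^\circ .
\]
Any $w\in U\subset U_s$ is a sum $w'+w''$ with $w'\in\bigvee a_l$ and $w''\in[u/\gamma]\subset U$. Then $w'/2\in U\cap\bigvee a_l$, so $w\in3\nu U_{ij}$. Thus $U\subset3\nu U_{ij}$, and in the same way $L^\circ\subset3\nu L_{ij}^\circ$. By Lemma \ref{lem:admissible}(3), $C$ lies within $\log(3\nu)=3D+\log(18N)$ of $C_{ij}$. This proves \eqref{eq:main}.
\end{proof}

\section{Higher medians on Euclidean buildings and symmetric spaces}\label{sec:rank}

\subsection{Apartments and types}
Let $X$ be a Euclidean building of dimension $n\ge1$ or a symmetric space of rank $n$, with finite Weyl group $W<\mathrm O(n)$. In the second case, an apartment is a maximal flat. Any two points lie in an apartment, and apartments are identified with $\Rb^n$ up to $W\ltimes\Rb^n$. So oriented segments and ideal points have a \emph{type} in $S^{n-1}/W$. We write $b_\eta$ for a Busemann function of $\eta\in\partial X$, decreasing towards $\eta$. Additive constants will play no role.

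\begin{fact}\label{fact:buildings}
In a Euclidean building of dimension $n$:
\begin{enumerate}
\item the comparison angle at $x$ between $[x,y]$ and $[x,z]$ is at least the distance between their types \cite[Section 4.1]{KL};
\item given a germ of a Weyl sector and an ideal point $\eta$, some apartment contains the germ and has $\eta$ in its boundary \cite[Section 4]{KL}, \cite{Par};
\item compact sets have covering dimension at most $n$ \cite[Theorem A]{Kle}.
\end{enumerate}
An asymptotic cone of a symmetric space is a Euclidean building with the same $n$ and $W$. Its apartments are the ultralimits of maximal flats, and every ray lies in one of them \cite[Section 5.2]{KL}.
\end{fact}

If $\gamma$ is a ray to $\eta$ in a CAT(0) space and $b_\eta(\gamma(0))=0$, then convexity of $T\mapsto d(x,\gamma(T))^2-T^2$ gives
\[
0\le d(x,\gamma(T))-T-b_\eta(x)\le d(x,\gamma(0))^2/(2T).
\]
So Busemann functions commute with ultralimits. In particular, the Busemann functions of a given type on an asymptotic cone of a symmetric space are exactly the rescaled ultralimits of those of the same type.

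\subsection{Perturbed Busemann hulls}
Fix a finite $W$-invariant set $\Theta\subset S^{n-1}$ with $0$ in the interior of $\conv\Theta$. Fix a vector $v$ of small length $\varepsilon\in(0,1)$ such that $-v$ lies in no proper affine subspace spanned by points of $\Theta$. Then there is $\kappa>0$ such that
\begin{gather}
\max_{\theta\in\Theta}\langle\theta,w\rangle\ge\varepsilon+\kappa\quad\text{for all }w\in S^{n-1},\label{eq:span}\\
\Theta'\subset\Theta,\ 0\in\conv(\Theta'+v)\ \Longrightarrow\ \conv(\Theta'+v)\supset B(0,2\kappa).\label{eq:generic}
\end{gather}
Indeed, $0$ is on the boundary of none of the finitely many sets $\conv(\Theta'+v)$. Fix $\xi\in\partial X$ of type $v/\varepsilon$, and define
\begin{gather*}
\Bc=\{b_\eta+\varepsilon b_\xi:\eta\in\partial X\text{ has type in }\Theta/W\},\\
f_B(x)=\sup_{b\in\Bc}\Big(b(x)-\max_Bb\Big),\qquad H(B)=\{f_B\le0\}.
\end{gather*}
The function $f_B$ is convex, $2$-Lipschitz, non-positive on $B$, and decreasing in $B$. Taking $\eta$ in the boundary of an apartment through $x$ and $y$, we get from \eqref{eq:span} that
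\begin{equation}\label{eq:coercive}
d^+(x,y):=\sup_{b\in\Bc}\big(b(y)-b(x)\big)\ge\kappa\,d(x,y).
\end{equation}
Hence $f_B\ge\kappa\,d(a,\cdot)-2\diam B$ for $a\in B$, and $H$ is a hull operator with convex values. Moreover, any finite maximum $f$ of functions $f_B$ has bounded convex sublevel sets. So it attains its minimum, at some point $o_f$.

\begin{lemma}\label{lem:PL}
Let $X$ be a building and let $\eta$ have type in $\Theta/W$. On any apartment, $b_\eta$ has the form $\max_{\theta\in\Theta}(c_\theta-\langle\theta,\cdot\rangle)$ with $c_\theta\in[-\infty,\infty)$. So does every finite-valued supremum of such Busemann functions.
\end{lemma}

\begin{proof}
By Fact \ref{fact:buildings}(2), the restriction of $b_\eta$ is affine, with gradient in $-\Theta$, on each germ of a Weyl sector. So its gradient lies in $-\Theta$ wherever it exists. A convex function on $\Rb^n$ is the supremum of its tangent planes at such points.
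\end{proof}

The purpose of the perturbation is to make all minima sharp.

\begin{lemma}\label{lem:sharp}
There is $s_0\ge0$, equal to $0$ for buildings, such that every finite maximum $f$ of functions $f_B$ satisfies
\[
f(y)\ge\min f+\kappa\,d(o_f,y)\qquad\text{whenever }d(o_f,y)\ge s_0 .
\]
Consequently $\{f_B\le t\}\subset H(B)^{t/\kappa+s_0}$ for $t\ge0$.
\end{lemma}

\begin{proof}
Let $X$ be a building. Consider, more generally, any finite-valued supremum $f$ of functions $b+\mathrm{const}$, $b\in\Bc$, that is minimal at a point $o$. Take an apartment that contains an initial part of $[o,y]$ and has $\xi$ in its boundary. By Lemma \ref{lem:PL}, in a suitable chart $f=\max_\theta(c_\theta-\langle\theta+v,\cdot\rangle)$ there. Minimality says that $0$ is in the convex hull of the vectors $\theta+v$ for which the maximum is attained at $o$. By \eqref{eq:generic}, the initial slope of $f$ along $[o,y]$ is at least $2\kappa$. By convexity, $f(y)\ge f(o)+2\kappa\,d(o,y)$.

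Let $X$ be a symmetric space, and suppose that the inequality fails for $f_m,y_m$ with $s_m=d(o_{f_m},y_m)\to\infty$. Take an asymptotic cone with base points $o_{f_m}$ and scales $s_m$. The ultralimit of $(f_m-\min f_m)/s_m$ is a function of the kind just considered, as one sees by choosing nearly optimal $b\in\Bc$ along each sequence of points. It has minimum $0$ at the base point, and is at most $\kappa$ at a point at distance $1$. This is a contradiction.

Finally, suppose $0<f_B(y)\le t$. Then $o_{f_B}\in H(B)$. If this point is farther than $s_0$ from $y$, then by convexity $f_B(p)\le t-\kappa\,d(y,p)$ for all $p\in[y,o_{f_B}]$. This gives the last claim.
\end{proof}

\subsection{A central point lemma}
Let $\Delta$ be an $(r+1)$-simplex, $r\ge1$, and let $\Delta_j$ be the facet opposite to the $j$-th vertex.

\begin{lemma}\label{lem:central}
Let $X$ be a CAT(0) space whose compact subsets have dimension at most $n\le r$. Let $\sigma$ be a continuous map from the $(r-1)$-skeleton of $\Delta$ to $X$, and put $S_j=\sigma(\partial\Delta_j)$. Then there is $x\in X$ such that, for every $j$ and every $z\in X$, we have $x\in[z,p]$ for some $p\in S_j$. If $n<r$, we can take $x\in\bigcap_jS_j$.
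\end{lemma}

\begin{proof}
The geodesic cones $\bigcup_{p\in S_j}[z,p]$ are compact. So it suffices to let $z$ range over a non-empty finite set, and to find a set of diameter less than a given $\epsilon>0$ that meets all these cones.

For each $(j,z)$, attach to the skeleton an abstract cone $\Sigma_{j,z}$ over $\partial\Delta_j$. Let $\Sigma$ be the cone over the resulting complex. Extend $\sigma$ to $\Sigma$ along geodesics, sending the apex of $\Sigma_{j,z}$ to $z$. The compact set $\sigma(\Sigma)$ has a finite open cover of mesh less than $\epsilon$ whose nerve $P$ has dimension at most $n$. Subdivide $\Sigma$ until the closed star of each vertex $y$ is mapped into a member $\pi(y)$ of the cover. This defines a simplicial map $\pi:\Sigma\to P$.

We use chains modulo $2$. As $\Sigma$ is acyclic and $P$ has no $(r+1)$-simplices, $\pi_\#$ vanishes on $r$-cycles. So $c_j=\pi_\#[\Sigma_{j,z}]$ is independent of $z$, and $\sum_jc_j=0$. Let $T_j$ be the union of $\pi(\partial\Delta_j)$ and the simplices occurring in $c_j$. It is a subcomplex of $\pi(\Sigma_{j,z})$ for every $z$. A common vertex of the $T_j$ is therefore a member of the cover that meets all the cones. If $n<r$, then $c_j=0$, so this member meets every $S_j$.

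Suppose that $\bigcap T_j=\emptyset$. Define $\psi:\bigcup T_j\to\partial\Delta$ by taking barycentric coordinates proportional to the distances to the $T_j$. Then $\psi(T_j)\subset\Delta_j$. Send $\Delta_j$ to $\psi_\#c_j$, and each lower-dimensional face $F$ to $\psi_\#\pi_\#[F]$. This is an augmentation-preserving chain map from the simplicial to the singular chains of $\partial\Delta$, and it sends each face to a chain in that face. By the acyclic carrier theorem, it induces the identity on homology. But it kills the fundamental cycle $\sum_j\Delta_j$, a contradiction.
\end{proof}

\subsection{Bounds for centroids in buildings}
For an $(r+2)$-tuple, put $g=\max_if_{A_i}$ and $g_{ij}=\max\{g,f_{A_{ij}}\}$. Thus $C=\{g\le0\}$ and $C_{ij}=\{g_{ij}\le0\}$. We measure these sets by their depths
\[
\rho=-\min g,\qquad\rho'=\max\Big\{0,\ \max_{i\ne j}(-\min g_{ij})\Big\}.
\]

\begin{proposition}\label{prop:building}
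Let $X$ be a building and $r\ge n$. Then $\rho\ge0$. If also $r\ge2$, then $\rho\le K_0\rho'$, for an integer $K_0$ that depends only on $r,W,\Theta,v$.
\end{proposition}

\begin{proof}
\emph{Step 1: a central point.} Define $\sigma$ on the $(r-1)$-skeleton of $\Delta$ by induction. The $k$-th vertex goes to $a_k$. A face whose vertices go to the set $B$ is mapped by the geodesic cone, with apex $o_{f_B}$, over its boundary. By Lemma \ref{lem:sharp} and convexity, $f_B(p)\le f_B(q)-\kappa\,d(p,q)$ for $p\in[q,o_{f_B}]$. By induction, $f_B\le-\kappa\,d(\cdot,A)$ on the image of this face. In particular,
\begin{equation}\label{eq:depth}
S_j\subset\bigcup_{i\ne j}H(A_{ij}),\qquad f_{A_j}(p)\le-\kappa\,d(p,A)\quad\text{for }p\in S_j .
\end{equation}
Let $x$ be given by Lemma \ref{lem:central}. Taking $z\in S_j$ shows that $x\in H(A_j)$ for each $j$. So $g(x)\le0$ and $\rho\ge0$.

\smallskip\noindent\emph{Step 2: two observations.} From now on $r\ge2$. Put $D=2\rho'/\kappa$, so that $\diam C_{ij}\le D$ by Lemma \ref{lem:sharp}. We must show $\rho=O(D)$.

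If $d(a_k,H(A_{jk}))\le t$, then $f_{A_{jk}}\le f_{A_j}+2t$, so $g_{jk}\le g+2t$. Therefore
\begin{equation}\label{eq:obs1}
\rho\le\rho'+2\,d(a_k,H(A_{jk}))\qquad\text{for all }j\ne k .
\end{equation}
We may thus assume that $d(a_k,a_l)>2D$ for all $k\ne l$. Then any $q\in H(A_{ij})$ is an endpoint of a segment in $H(A_{ij})$ of length greater than $D$. Since $g$ is $2$-Lipschitz and $\diam C_{ij}\le D$, it follows that
\begin{equation}\label{eq:obs2}
g(q)\ge-2D\qquad\text{for all }q\in H(A_{ij}).
\end{equation}

\noindent\emph{Step 3: steepest ascent.} We claim that there is $\tau=\tau(r,W,\Theta)\in(0,1]$ such that, for each $j$ and each $b=b_\eta+\varepsilon b_\xi\in\Bc$, some $p\in S_j$ satisfies
\begin{equation}\label{eq:ascent}
b(p)-b(x)=d^+(x,p)\qquad\text{and}\qquad d(p,A)\ge\tau\,d(x,A).
\end{equation}
If $x\in S_j$, take $p=x$. Otherwise $n=r\ge2$. Choose an apartment through $x$ that has $\eta$ in its boundary, in the direction $\theta\in\Theta$. The unit vectors $w$ with $\langle\theta,w\rangle=\max_{\theta'\in\Theta}\langle\theta',w\rangle$ form a neighborhood of $\theta$ in $S^{n-1}$. Since $n\ge2$, there is a uniform $\chi\in(0,\pi/2]$ such that this neighborhood cannot be covered by $N|W|$ balls of radius $\chi$. So we can choose $w$ in it such that the type of $-w$ is at distance at least $\chi$ from the type of each non-trivial segment $[x,a_k]$.

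Let $z=x+w$, and take $p\in S_j$ with $x\in[z,p]$. Then $[x,p]$ has the type of $-w$. By Fact \ref{fact:buildings}(1), $d(p,a_k)\ge\tau\,d(x,a_k)$ for all $k$, where $\tau=\sin\chi$. By convexity along $[z,p]$,
\[
b_\eta(p)-b_\eta(x)\ge\langle\theta,w\rangle\,d(x,p).
\]
By Lemma \ref{lem:PL} and the choice of $w$, the right side is at least $b_{\eta'}(p)-b_{\eta'}(x)$ for every $\eta'$ with type in $\Theta/W$. All members of $\Bc$ share the term $\varepsilon b_\xi$, so \eqref{eq:ascent} follows.

\smallskip\noindent\emph{Step 4: the point $x$ is near a vertex.} Let $q$ minimize $d^+(x,\cdot)$ on $\bigcup_jS_j$. Given $j$ and $b$, take $p$ as in \eqref{eq:ascent}. By \eqref{eq:depth},
\[
b(q)\le b(x)+d^+(x,q)\le b(x)+d^+(x,p)=b(p)\le\max_{A_j}b-\kappa\tau\,d(x,A).
\]
So $g(q)\le-\kappa\tau\,d(x,A)$. By \eqref{eq:obs2}, there is $k$ with $d(x,a_k)\le2D/(\kappa\tau)$.

\smallskip\noindent\emph{Step 5: conclusion.} Let $s=d(x,S_k)$ and $h=\min\{\rho,\kappa s\}$. By \eqref{eq:depth} and \eqref{eq:obs1}, $\rho\le\rho'+2s+2d(x,a_k)$. So it suffices to prove $h=O(D)$, and we may assume $h>0$.

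By \eqref{eq:ascent} and \eqref{eq:coercive}, each $b\in\Bc$ has $b(x)\le\max_{A_k}b-\kappa s$. Hence $f_{A_k}(x)\le-h$.

Next take $p\in S_k$ with $x\in[o_g,p]$, and $j\ne k$ with $p\in H(A_{jk})$. Then $f_{A_j}(o_g)\le-\rho$ and $f_{A_j}(p)\le0$. Also $d(x,p)\ge s$, and $d(o_g,x)\le\rho/\kappa$ by Lemma \ref{lem:sharp}. By convexity,
\[
f_{A_j}(x)\le-\frac{\rho s}{s+\rho/\kappa}\le-\frac h2 .
\]
So $H(A_j)\cap H(A_k)$ contains the ball of radius $h/4$ about $x$. The segment $[a_k,a_j]$ lies in all the other sets $H(A_i)$. It also lies in $H(A_{il})$, for a pair $\{i,l\}$ disjoint from $\{j,k\}$. Its points within $h/4-d(x,a_k)$ of $a_k$ therefore belong to $C_{il}$. The segment is longer than $D$, so $h/4\le D+d(x,a_k)=O(D)$.
\end{proof}

\subsection{Bounds for centroids in symmetric spaces}
Passing to asymptotic cones gives Proposition \ref{prop:building} in a symmetric space only up to an error that is sublinear in $\diam A$. We use semialgebraicity to make the error bounded.

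Write $X=\mathsf G/\mathsf K$ with $\mathsf G=\Aut(\mathfrak g)^0$, and view $X$ as a semialgebraic set of positive definite matrices of determinant $1$, with base point $o$ the identity. Let $\mathsf G=\mathsf{NAK}$ be an Iwasawa decomposition, and identify $\Rb^n$ with the Lie algebra $\mathfrak a$ of $\mathsf A$. All invariant metrics on $X$ are bi-Lipschitz. So we may use the multiple of the Killing metric for which the sum of the positive roots is $\langle\theta,\cdot\rangle$ with $|\theta|=1$. Take $\Theta=W\theta$. Take $v$ in the positive chamber and such that $\langle v,\cdot\rangle$ is a rational combination of roots, which is possible by density. Let $\xi$ be the endpoint of the ray $\exp(tv)o$.

For $\mathsf n\in\mathsf N$ and $Z\in\mathfrak a$ we then have $\varepsilon b_\xi(\mathsf n\exp(Z)o)=-\langle v,Z\rangle$. The functions $b_\eta$ are the $\mathsf K$-translates of $\mathsf n\exp(Z)o\mapsto-\langle\theta,Z\rangle$. The Iwasawa decomposition is semialgebraic, and roots are algebraic characters of $\mathsf A$. So the functions $e^b$, $b\in\Bc$, form a semialgebraic family parametrized by $\mathsf K$. By the Tarski--Seidenberg theorem, $e^\rho$ and $e^{\rho'}$ are semialgebraic functions on $X^{r+2}$.

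\begin{proposition}\label{prop:symmetric}
With these choices, for each $r\ge n$ there is $c_0\ge0$ such that all $(r+2)$-tuples satisfy $\rho\ge-c_0$ and, if $r\ge2$, also $\rho\le K_0\rho'+c_0$.
\end{proposition}

\begin{proof}
Let $\phi$ be $-\rho$ or $\rho-K_0\rho'$, and suppose that $\phi$ is not bounded above. The function
\[
t\mapsto\inf\Big\{\max_k\|a_k\|:\ e^{\phi(a_0,\dots,a_{r+1})}\ge t\Big\}
\]
is then finite and semialgebraic. So it is bounded by a power of $t$ for large $t$ \cite[Section 2.6]{BCR}. Taking $t=e^m$, we find tuples with $\phi\ge m$ whose points lie within $O(m)$ of $o$.

Pass to an asymptotic cone with base point $o$ and scales $m$. It is a building, the tuples converge to a tuple in it, and the rescaled ultralimits of members of $\Bc$ form its family $\Bc$, with the same $\Theta$ and $v$. So the rescaled functions $g$ and $g_{ij}$ converge to those of the limit tuple. By \eqref{eq:coercive} their minimizers stay within $O(m)$ of $o$, so the minima converge too. Hence $\phi\ge1$ for the limit tuple. This contradicts Proposition \ref{prop:building}.
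\end{proof}

\subsection{Proofs of Theorems \ref{thm:rank} and \ref{thm:classical}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We check that $H$ is $r$-good, with $c_0=s_0=0$ for buildings.

(H1) If $B'\subset H(B)^t$, then $f_B\le f_{B'}+2t$. So $H(B')\subset H(B)^{2t/\kappa+s_0}$ by Lemma \ref{lem:sharp}.

(H2) We have $g(o_g)\le c_0$, so $o_g\in C(c_0/\kappa+s_0)$ by the same lemma. This only uses $r\ge n$.

(H3) Since $C(t)\subset\{g\le2t\}$, Lemma \ref{lem:sharp} and Propositions \ref{prop:building} and \ref{prop:symmetric} give
\[
\diam C(t)\le2(2t+K_0\rho'+c_0)/\kappa+2s_0 .
\]
If $\rho'>0$, then some $C_{ij}$ contains a ball of radius $\rho'/2$. So $\rho'\le\max\diam C_{ij}$.

Now Lemma \ref{lem:criterion} applies, with $c=0$ in the case of a building.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Replace each classical factor by its model $Y$ from Lemma \ref{lem:models}, with the operator of Proposition \ref{prop:classical}. On each exceptional factor use the operator of this section. All these operators are $r$-good. They also satisfy (H2) for $(r+1)$-tuples, because the exceptional factors have rank at most $r-1$. By Lemmas \ref{lem:product} and \ref{lem:criterion}, the product has an affine coarse $r$-median. This product is quasi-isometric to $X$.
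\end{proof}

\section{Affine bounds in properly convex domains}\label{sec:domains}

Let $\Omega\subset\mathbb P(\Rb^d)$ be properly convex, and let $H(B)$ be the projective convex hull. Neighborhoods of convex sets in the Hilbert metric are convex \cite[Section 2]{IR}. So (H1) holds, and $C(t)$ is convex. By Lemma \ref{lem:criterion}, Theorem \ref{thm:domains} follows from the two lemmas below.

\subsection{The diameter of the centroid}

\begin{lemma}
For every $\Omega$, every $r\ge1$ and every $t\ge0$,
\[
\diam C(t)\le\max_{i\ne j}\diam C_{ij}\big(t+\tfrac12\log(2N)\big)+4t+\log(3N).
\]
\end{lemma}

\begin{proof}
Order $\Rb^d$ by the closure of a convex cone over $\Omega$, and represent points of $\Omega$ by vectors of this cone. Then $e^{2d(x,y)}$ is the least $T$ such that $x\le y\le Tx$ for suitable representatives. Let $x,y\in C(t)$ be normalized in this way, and put $\tau=e^{2t}$.

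Let $x_k$ be the largest multiple of $a_k$ with $x_k\le x$. Define $y_k$ likewise, and write $y_k=s_kx_k$. For each $l$, some non-negative combination $p$ of $A_l$ satisfies $p\le x\le\tau p$. Each term of $p$ is at most the corresponding $x_k$. The same applies to $y$, so
\begin{equation}\label{eq:trop}
x\le\tau\sum_{k\ne l}x_k,\qquad y\le\tau\sum_{k\ne l}y_k\qquad\text{for all }l.
\end{equation}
Choose $i\ne j$ with $s_i$ minimal and $s_j$ maximal. By \eqref{eq:trop}, $s_ix\le\tau Ny$ and $y\le\tau Ns_jx$. Since $T$ is minimal, $s_i\le\tau N$ and $s_j\ge T/(\tau N)$.

Put $E=2\tau^2N$, so that $\log(1+E)\le4t+\log(3N)$. If $T<E^2$, then $d(x,y)<\log E$ and we are done. Otherwise, let $s\in[E,T/E]$. Then $2\tau s_i\le s\le s_j/(2\tau)$, so $\tau y_i\le sx/2$ and $\tau sx_j\le y/2$. Put $z_s=sx+y$ and $w=\sum_{k\ne i,j}(sx_k+y_k)$. Using \eqref{eq:trop} with $l=i$ for $x$ and with $l=j$ for $y$, we get
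\[
z_s\le\tau w+\tau sx_j+\tau y_i\le\tau w+z_s/2 .
\]
Thus $w/N\le z_s\le2\tau w$. As $w\in H(A_{ij})$ and $z_s\in C(t)$, this shows that $z_s\in C_{ij}(t+\frac12\log(2N))$. Finally, both $d(y,z_E)$ and $d(x,z_{T/E})$ are at most $\frac12\log(1+E)$.
\end{proof}

\subsection{Non-emptiness of the centroid}
We use Benz\'ecri's theorem \cite{Ben}: the group $\PGL_d(\Rb)$ acts properly and cocompactly on the space of pointed properly convex domains.

\begin{lemma}
Property \textup{(H2)} holds for $r\ge\bar r(\Omega)$. If $\Omega$ is quasi-homogeneous, then $\bar r(\Omega)=\rF(\Omega)$.
\end{lemma}

\begin{proof}
If the simplex $S=H(A)$ is degenerate, then its facets $H(A_i)$ have a common point by Helly's theorem. Otherwise, let $x\in S$ maximize the distance $R$ to the union of the facets. The closed sets $V_i=S\cap H(A_{i+1})^R$, with indices modulo $N$, cover $S$. A non-empty proper index set $I$ contains some $i$ with $i+1\notin I$, and then $V_i$ contains the face spanned by $I$. By the Knaster--Kuratowski--Mazurkiewicz lemma, $C(R)\ne\emptyset$. So it suffices to bound $R$.

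Suppose that $R_m\to\infty$ for simplices $S_m$ and points $x_m$. After passing to a subsequence, there are $g_m\in\PGL_d(\Rb)$ such that $g_m(\Omega,x_m)$ converges to a pointed domain $(\Omega',x')$, and the vertices of $g_mS_m$ converge. The limit simplex $S'$ contains $x'$. Its facets lie in $\partial\Omega'$, because the Hilbert metrics converge locally uniformly and $R_m\to\infty$. So $S'$ is not the union of its facets, and it is non-degenerate by Carath\'eodory's theorem. It is thus a properly embedded simplex of dimension $r+1>\bar r(\Omega)$, a contradiction.

Now let $\Omega$ be quasi-homogeneous, let $g_m\Omega\to\Omega'$, and pick $x'\in\Omega'$. After composing $g_m$ with automorphisms of $\Omega$, the points $g_m^{-1}x'$ stay in a compact subset of $\Omega$. By properness, $g_m$ subconverges in $\PGL_d(\Rb)$. So $\Omega'$ is a projective image of $\Omega$, and $\bar r(\Omega)=\rF(\Omega)$.
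\end{proof}

\begin{thebibliography}{BCR}

\bibitem[BL]{BL} S. Bader and N. Lazarovich, \emph{CAT(0) polygonal complexes are 2-median}, arXiv:2212.00894.

\bibitem[Ben]{Ben} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960).

\bibitem[BKS]{BKS} M. Bestvina, B. Kleiner and M. Sageev, \emph{Quasiflats in CAT(0) 2-complexes}, Algebr. Geom. Topol. 16 (2016).

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bow]{Bow} B. Bowditch, \emph{Coarse median spaces and groups}, Pacific J. Math. 261 (2013).

\bibitem[DS]{DS} M. Develin and B. Sturmfels, \emph{Tropical convexity}, Doc. Math. 9 (2004).

\bibitem[FW]{FW} D. Fisher and K. Whyte, \emph{Quasi-isometric embeddings of symmetric spaces}, Geom. Topol. 22 (2018).

\bibitem[Ha1]{Hae1} T. Haettel, \emph{Higher rank lattices are not coarse median}, Algebr. Geom. Topol. 16 (2016); arXiv:1412.1714.

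\bibitem[Ha2]{Hae2} T. Haettel, \emph{Injective metrics on buildings and symmetric spaces}, Bull. Lond. Math. Soc. 54 (2022); arXiv:2101.09367.

\bibitem[IR]{IR} M. Islam and G. Rago, \emph{Coarse higher medians, symmetric spaces, and convex projective geometry}, arXiv:2607.05036.

\bibitem[Kar]{Kar} R. Karasev, \emph{A topological central point theorem}, Topology Appl. 159 (2012); arXiv:1011.1802.

\bibitem[Kle]{Kle} B. Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. 231 (1999).

\bibitem[KL]{KL} B. Kleiner and B. Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997).

\bibitem[Par]{Par} A. Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp. Math. 262 (2000).

\end{thebibliography}

\end{document}
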